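# An algebraic Bertrand theorem: all polynomial first integrals of spherically symmetric Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballesteros, Enciso, Herranz and Ragnisco proved that a spherically symmetric system on a 3-manifold satisfying Bertrand's conditions is an intrinsic Kepler or oscillator system with a conserved Runge–Lenz tensor. We determine the whole algebra of polynomial first integrals of every smooth spherically symmetric natural Hamiltonian with nonconstant potential, in every dimension, with no assumption on its orbits. An additional integral, of any degree, exists exactly for the Kepler and oscillator systems with rational frequency ratio $n/m$. One explicit tensor then generates all integrals, together with energy and angular momentum. Its rank $n$ and its degree, $2m+2\lfloor (n-1)/2\rfloor$ in dimension at least three, are the least possible. We also classify locally, in all degrees, the superintegrable natural Hamiltonians on surfaces with a linear integral and a nonconstant potential.

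## 1. Introduction

### Setting

Let $I$ be an open interval, $d\ge2$, and let $M=I\times S^{d-1}$ carry a smooth spherically symmetric metric $g$ and a smooth radial potential $V$. In a conformal radial coordinate $x$, with momentum $p$,

$$g=\tfrac12a(x)\,(dx^2+d\omega^2),\qquad H=\frac{p^2+z+b(x)}{a(x)},\qquad a>0,\quad b=aV. \tag{1}$$

Here $T^*S^{d-1}=\{(\omega,\xi)\in\mathbb R^{2d}:|\omega|=1,\ \omega\cdot\xi=0\}$. The angular momenta are $L_{ij}=\omega_i\xi_j-\omega_j\xi_i$, and $z=|\xi|^2=\sum_{i<j}L_{ij}^2$. Critical points of $a$ ("equators") are allowed. A prime denotes $\partial/\partial x$.

A *polynomial integral* is a first integral that is polynomial in the momenta, with smooth coefficients. Let $\mathcal A$ be the real algebra of polynomial integrals. Let $\mathcal A_0$ be the subalgebra generated by $H$ and the $L_{ij}$.

**Definition.** $H$ has *Darboux–Perlick (DP) form with constant $\tau\in\mathbb R$* if there are a smooth function $t(x)$ and a real polynomial $Q(t)=\tau t^2+q_1t+q_0$ such that

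$$t'^2=Q(t)>0,\qquad a=\frac{a_0+a_1t}{Q(t)},\qquad b=\frac{b_0+b_1t}{Q(t)},\qquad a_0b_1\ne a_1b_0 .$$

Equivalently,

$$g=\frac{a_0+a_1t}{2}\Big(\frac{dt^2}{Q^2}+\frac{d\omega^2}{Q}\Big),\qquad V=\frac{b_0+b_1t}{a_0+a_1t}.$$

We call $H$ a *Bertrand system of type $n/m$* if moreover $\tau=(n/m)^2$ with $n,m$ coprime positive integers.

Perlick's two families, in the notation of [1], are Bertrand systems of type $n/m$:

* Type I has $t=\sqrt{r^{-2}+K}$, $Q=\tau(t^2-K)$ and $a_0+a_1t=2\tau$.
* Type II has $t=r^{-2}\big(1-Dr^2\pm\sqrt{(1-Dr^2)^2-Kr^4}\big)$, $Q=\tau(t^2+2Dt+K)$ and $a_0+a_1t=4\tau t$.

For $d=3$ the function $\int(a_0+a_1t)^{-1/2}dt$ is harmonic. So $V$ is the intrinsic Kepler potential of [1] if $a_1=0$, and the intrinsic oscillator potential, up to an additive constant, if $a_1\neq0$. Our definition includes repulsive potentials.

### Previous results

**Closed orbits.** Darboux and Perlick [12] classified the systems without equators that have stable circular orbits and closed bounded orbits. Zagryadskii, Kudryavtseva and Fedoseev [17] weakened the hypotheses and give an account of Darboux's work. Kudryavtseva and Fedoseev [8] treated equators. These results say nothing about systems without bounded orbits.

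**Existence of integrals.** For Perlick's systems with $d=3$, the main theorem of [1] gives a conserved tensor of rank $n$, not in polynomial form. Riglioni [13] constructed polynomial integrals in all dimensions. Kuru, Negro and Ragnisco [9] obtained such integrals for type I by factorization and computed their Poisson brackets. These constructions give integrals like $P$ and $R$ in (12) below, of degrees $2m+n$ and $2m+n-1$.

**Classification by integrals.** For nonconstant potentials, the classifications I know of concern low degrees. For quadratic integrals see [5, 6], and [3] for recent work. On a surface with a linear integral, a nontrivial cubic integral forces the potential to be constant. This follows from Matveev–Shevchishin [10], as recorded in the recent problem list [2]. For constant potentials there are superintegrable metrics of revolution with integrals of arbitrary degree [10, 11, 15, 16].

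### New results

**Theorem 1.** *Let $d\geq 2$ and let $H$ be any Hamiltonian (1) with $V$ nonconstant.*

*(a) $\mathcal A\neq\mathcal A_0$ if and only if $H$ is a Bertrand system on all of $I$. In that case $H$ is maximally superintegrable.*

*Suppose that $H$ is a Bertrand system of type $n/m$. Then:*

*(b) $\mathcal A$ is generated by $H$, the $L_{ij}$ and the components of one explicit symmetric tensor $T$ of rank $n$.*

*(c) The least degree of an element of $\mathcal A\setminus\mathcal A_0$ is*

$$\deg T=\begin{cases}2m,& d=2,\\ 2m+n-1,& d\ge3,\ n\text{ odd},\\ 2m+n-2,& d\ge 3,\ n\text{ even}.\end{cases}$$

*(d) If $k<n$, every $SO(d)$-equivariant polynomial integral with values in $(\mathbb R^d)^{\otimes k}$ has all its components in $\mathcal A_0$.*

The "if" half of (a) is essentially known [1, 9, 13]. To my knowledge, the converse in arbitrary degree, the generation statement (b) and the sharp bounds (c) and (d) are new. The examples in [10, 16] show why constant potentials are excluded.

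**Corollary 2.** *Let $V$ be nonconstant.*

*(i) If $g$ extends smoothly to a centre, where $V$ may be singular, then $\mathcal A$ is generated by integrals of degree at most two.*

*(ii) Let $V>0$ and $d\ge3$. The static spacetime $g-dx_0^2/V$ has a time-independent Killing tensor functionally independent of the metric, $p_0$ and the $L_{ij}$ if and only if $H$ is a Bertrand system. The least rank of such a tensor is $2m+2\lfloor (n-1)/2\rfloor$.*

*(iii) Call $E\in\mathbb R$ exceptional if there are functions $F,G$, polynomial in the momenta, with $\{F,H\}=(H-E)G$ and $\{F,z\}\not\equiv0$ on $\{H=E\}$. If uncountably many energies are exceptional, then $H$ is a Bertrand system.*

Part (ii) extends the rank-two results of [5, 12] to all ranks, for nonconstant $V$. Part (iii) shows that the integral in Theorem 1(a) need only exist on one energy level at a time.

The next theorem drops periodicity in the angle. Near a point where its Killing field is nonzero, a natural Hamiltonian on a Riemannian surface with a linear integral has the form

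$$H=\frac{p^2+L^2+b(x)}{a(x)},\qquad (x,y)\in I\times I', \tag{2}$$

where $I'$ is an open interval and $L$ is the momentum conjugate to $y$.

**Theorem 3.** *Suppose $V'\neq0$ on $I$. The Hamiltonian (2) has a polynomial integral outside $\mathbb R[H,L]$ if and only if one of the following holds.*

*(I) $H$ has DP form with $\tau\neq0$.*

*(II) $\operatorname{span}(a,b)=\operatorname{span}(1,w)$ for a function $w$ with $w'\neq 0$ satisfying*

$$x=P_0(w)+\sum_{j}\sum_{l\ge0}c_{jl}\,(w-s_j)^{-l-1/2}. \tag{3}$$

*Here $P_0$ is a polynomial, the sums are finite, $c_{jl}\in\mathbb C$ and $s_j\in\mathbb C\setminus w(I)$.*

*In case (I), all polynomial integrals are generated by $H$, $L$ and two quadratic integrals. In case (II) with $x=w^k$, $k\geq1$, the least degree of an additional integral is $2k$.*

Thus the cubic obstruction recorded in [2] does not extend to degree four. For example, $H=(p^2+L^2+1)/\sqrt x$ has the integral $yH^2-\frac43Lp(p^2+3L^2+3)$ and no additional integral of lower degree. Functions like those in (3) occur in Valent's geodesic flows [15], and flat examples related to (II) occur in [4]. The new point is that the list is complete.

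**Method.** An additional integral forces the envelope of the lines $z=Ea(x)-b(x)$ in the $(E,z)$-plane to be an algebraic curve. It also forces the equation of each of these lines, divided by $z$, to be a square on that curve. Only a conic has this property, and the conic gives the DP form.

We use the standard fact that the polynomial integrals of degree at most $N$ form a finite-dimensional space. Indeed, the leading part of an integral is a Killing tensor, and Killing tensors of a given rank on a connected manifold form a finite-dimensional space (see [14]). We allow complex-valued integrals in the proofs. From now on, $V$ is nonconstant.

## 2. Reduction to one differential equation

On $\Omega=\{V'\ne0\}$ the Wronskian $W=ab'-a'b=a^2V'$ does not vanish. So there are unique smooth real functions $\sigma,\tau$ on $\Omega$ such that $a$ and $b$ both solve

$$u''+3\sigma u'+2\tau u=0. \tag{4}$$

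**Lemma 4.** *$H$ has DP form on an interval $J\subset\Omega$ if and only if*

$$\tau'=0,\qquad \sigma'+\sigma^2=\tau \tag{5}$$

*on $J$. Its constant is then this $\tau$. If this holds on a component $J$ of $\Omega$, then $J=I$.*

*Proof.* Let $\phi=t'$ be nowhere zero and let $\tau$ be a constant. Then $\phi^2=\tau t^2+q_1t+q_0$ for some $q_0,q_1$ if and only if $\phi''=\tau\phi$. In that case the functions $(c_0+c_1t)/\phi^2$ are the solutions of $((\phi^2u)'/\phi)'=0$, which is (4) with $\sigma=\phi'/\phi$. Since $\sigma'+\sigma^2=\phi''/\phi$, DP form implies (5). For the converse take $\phi=\exp\int\sigma$.

In DP form, $W=(a_0b_1-a_1b_0)/\phi^3$. As $\phi''=\tau\phi$, the function $\phi$ is bounded near any finite endpoint of $J$, so $W$ cannot tend to zero there. Hence a component $J$ has no endpoint in $I$. ∎

Until the end of Section 4 we consider (2), with $y$ in an interval or a circle, and write $z=L^2$. Integrals are the functions annihilated by

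$$X=\tfrac a2\{\cdot,H\}=p\,\partial_x+\tfrac12(Ha'-b')\,\partial_p+L\,\partial_y .$$

Let $\mathcal R=C^\infty(I,\mathbb C)[p,L]$. With an indeterminate $E$, put

$$\Pi=Ea(x)-b(x)-z,\qquad \mathcal DB=\Pi B'+\tfrac12\Pi'B .$$

We have $p^2=\Pi$ at $E=H$. Hence each $f\in\mathcal R$ is uniquely $f_0+pf_1$, with $f_0,f_1\in C^\infty(I,\mathbb C)[E,L]$ evaluated at $E=H$, and

$$X(f_0+pf_1)=\mathcal Df_1+pf_0'. \tag{6}$$

A subscript $x$ on $\Pi$, $A$ or $B$ will denote evaluation at $x$.

**Lemma 5.** *(i) $\mathcal D$ is injective. Consequently, if $f\in\mathcal R$ and $Xf=0$, then $f\in\mathbb C[H,L]$.*

*(ii) Suppose there is an integral of one of the following forms, with $f\in\mathcal R$:*

* *$e^{\kappa y}f$ with $\kappa\ne0$ and $f\neq0$; put $\nu=-\kappa^2$.*
* *$y\,h(H,L)+f$ with $h$ a nonzero polynomial; put $\nu=0$.*

*Then there is a nonzero $B\in C^\infty(I,\mathbb C)[E,z]$ with*

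$$(\mathcal DB)'+\nu zB=0. \tag{7}$$

*(iii) A nonzero solution of (7) does not vanish identically on any subinterval.*

*Proof.* (i) We have $(\Pi B^2)'=2B\,\mathcal DB$. If $\mathcal DB=0$, then $\Pi B^2$ is a fixed polynomial divisible by every $\Pi_x$. Among the $\Pi_x$ there are infinitely many pairwise nonproportional irreducible polynomials, so $B=0$. The second assertion follows from (6).

(ii) In the first case (6) gives $\mathcal Df_1=-\kappa Lf_0$ and $f_0'=-\kappa Lf_1$. In the second it gives $\mathcal Df_1=-Lh$. In both cases $f_1$ is nonzero and solves (7). Write $f_1=B_0(x,E,z)+LB_1(x,E,z)$. Both $B_0$ and $B_1$ solve (7), and one of them is nonzero.

(iii) For real $E$ and nonreal $z$, equation (7) is a nonsingular linear ODE on all of $I$. Such pairs $(E,z)$ are Zariski dense in $\mathbb C^2$. ∎

## 3. The envelope is a conic

**Proposition 6.** *Suppose (7) has a nonzero solution $B\in C^\infty(I,\mathbb C)[E,z]$.*

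*(i) If $\nu=0$, then $\tau\equiv0$ on $\Omega$.*

*(ii) If $\nu\ne0$, then $H$ has DP form on $I$, and $\nu=N^2\tau$ for a positive integer $N$.*

*Proof.* We homogenize $B$ with a third variable $\mu$ and write $\Pi=Ea-\mu b-z$. Then $B$ is a homogeneous polynomial in $(E,\mu,z)$ and still solves (7). We prove two claims.

**Claim A.** *If $\tau\equiv0$ on some interval in $\Omega$, then $\nu=0$.*

**Claim B.** *Every interval $J\subset\Omega$ on which $\tau$ has no zeros contains an interval on which $H$ has DP form and $\nu=N^2\tau$ for some integer $N\geq1$.*

Claim B gives (i). If $\nu\neq0$, the two claims show that (5) holds on a dense subset of $\Omega$, hence on $\Omega$. Lemma 4 then gives (ii).

*Proof of Claim A.* On this interval the constant function solves (4), so $1=E_0a-\mu_0b$ for some constants $E_0,\mu_0$. The substitution $(E,\mu,z)\mapsto(E+sE_0,\mu+s\mu_0,z+s)$ leaves $\Pi$ unchanged. It turns (7) into

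$$(\mathcal D\tilde B)'+\nu(z+s)\tilde B=0,$$

where $\tilde B$ is a nonzero polynomial in $s$. The highest power of $s$ gives $\nu=0$.

*Proof of Claim B.* We shrink $J$ whenever convenient, which Lemma 5(iii) permits.

*Step 1: the envelope is algebraic.* Consider the lines $\ell_x=\{\Pi_x=0\}\subset\mathbb{CP}^2$. They are pairwise distinct because $V'\ne0$. Put $c(x)=(b'(x),a'(x),W(x))$. By direct calculation and (4),

$$\Pi_x(c(x))=0,\qquad \Pi'_x(c(x))=0,\qquad \Pi''_x(c(x))=-2\tau W\neq0. \tag{8}$$

Differentiating the first two identities gives $\Pi_x(c')=0$ and $\Pi_x'(c')\ne0$. So $x\mapsto[c(x)]$ is an immersion with tangent lines $\ell_x$. Shrink $J$ so that this map is injective and $\Pi''_x(c(x_0))\ne0$ for all $x,x_0\in J$.

Set

$$A=\mathcal DB,\qquad \Delta=A^2+\nu z\,\Pi B^2 .$$

By (7), $\Delta'=2A(A'+\nu zB)=0$. So $\Delta$ is a homogeneous polynomial independent of $x$.

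Moreover $\Delta\neq0$. Indeed, $z\Pi_x$ is a product of two nonproportional linear forms, so $\Delta=0$ would force $A=0$, contrary to Lemma 5(i).

By (8), $A_x(c(x))=0$, and therefore $\Delta(c(x))=0$. The preimages of the components of $\{\Delta=0\}$ are finitely many closed sets covering $J$, so one of them has interior. After shrinking, $[c(J)]$ lies in an irreducible curve $C=\{\chi=0\}$. This curve is not a line, since the tangents $\ell_x$ vary.

Divide $B$ by the highest power of $\chi$ that divides $B_x$ for all $x\in J$. The quotient has smooth coefficients and solves (7) on $J$. Call it $B$, and redefine $A$ and $\Delta$ accordingly. The new $\Delta$ still vanishes on $[c(J)]$, hence on $C$. Shrinking again, we may assume that $B_x|_C\not\equiv0$ for every $x\in J$.

*Step 2: $\tau$ is constant.* Fix $x_1\in J$. The polynomial $B_{x_1}$ has finitely many zeros on $C$. So for all but finitely many $x_0\in J$, the function $h(x)=B_x(c(x_0))$ is not identically zero on $J$. With $\pi(x)=\Pi_x(c(x_0))$, it satisfies

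$$\pi h''+\tfrac32\pi'h'+\big(\tfrac12\pi''+\nu W(x_0)\big)h=0. \tag{9}$$

The function $\pi$ vanishes on $J$ only at $x_0$, and

$$\pi(x)=-\tau(x_0)W(x_0)(x-x_0)^2+O(|x-x_0|^3).$$

Hence $U=(h,(x-x_0)h')$ satisfies $|U'|\le K|U|/|x-x_0|$ on each compact subinterval, for some $K$. By Gronwall's inequality, $|U|$ is at least a positive multiple of $|x-x_0|^K$ on one side of $x_0$. So the smooth function $h$ has a finite order of vanishing $j\geq0$ at $x_0$.

The coefficient of $(x-x_0)^j$ in (9) gives

$$\nu=\tau(x_0)\big(j(j-1)+3j+1\big)=\tau(x_0)(j+1)^2 .$$

Thus $\nu\ne0$, and the continuous function $\tau$ takes only countably many values on $J$. So $\tau$ is constant, and $\nu=N^2\tau$.

*Step 3: $C$ is a conic tangent to $\{z=0\}$.* Since $\Delta|_C=0$, for every $x\in J$ we have

$$\frac{\Pi_x}{z}=-\frac1\nu\Big(\frac{A_x}{zB_x}\Big)^2$$

in the function field of $C$. So $\Pi_x/z$ has even order at every smooth point of $C$.

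An irreducible complex plane curve other than a line has finitely many inflectional tangents, finitely many bitangents, and finitely many tangents through any given point. So for all but finitely many $x$, the line $\ell_x$ has these properties:

* it avoids the singular points of $C$ and the finite set $C\cap\{z=0\}$;
* it meets $C$ with multiplicity two at $[c(x)]$;
* it meets $C$ transversally everywhere else.

If $\deg C\ge3$, Bézout's theorem then gives a simple zero of $\Pi_x/z$, which is impossible. So $C$ is a smooth conic. The divisor of $\Pi_x$ on $C$ is $2[c(x)]$, so the divisor of $z$ is also even. This means that $\{z=0\}$ is tangent to $C$.

*Step 4: the normal form.* In the dual plane, $\ell_x$ is the point $(a(x),b(x))$ and $\{z=0\}$ is the origin. So the arc $(a(x),b(x))$ lies on a smooth conic through the origin. This conic is real, since it contains infinitely many real points. Its equation is $q(a,b)=u_0$, where $q$ is a quadratic form and $u_0$ is a nonzero linear combination of $a$ and $b$.

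Complete $u_0$ to a basis $u_0,u_1$ of $\operatorname{span}(a,b)$. Shrink $J$ so that $u_0$ has no zeros, and put $t=u_1/u_0$. Then $t'\ne0$, and

$$u_0=1/\tilde Q(t),\qquad u_1=t/\tilde Q(t),$$

where $\tilde Q=q_2t^2+\cdots$ is a polynomial of degree at most two. Therefore $a$ and $b$ satisfy $\partial_t^2(\tilde Qu)=0$. Comparing the coefficient of $u$ with (4) gives $\tau=q_2t'^2/\tilde Q$.

Hence $q_2\neq0$, and $t'^2=(\tau/q_2)\tilde Q(t)$ is a quadratic polynomial with leading coefficient $\tau$. Calling it $Q$, we obtain the DP form. ∎

## 4. Proof of Theorem 1 for surfaces

Let $H$ have DP form with $\tau=\beta^2\ne0$, where $\beta$ may be imaginary. Translate $t$ so that $Q=\beta^2t^2+q_0$. Put

$$Y=t'p,\qquad \gamma=\tfrac12(a_1H-b_1),\qquad S_\pm=\gamma-\beta^2zt\mp i\beta LY .$$

The $S_\pm$ correspond to the radial factors used in [9, 13]. They have degree exactly two in the momenta, and $\gamma$ is a nonzero polynomial in $H$.

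We have $Xt=Y$ and $Y^2=a_0H-b_0+2\gamma t-zQ(t)$. It follows that $XY=\gamma-\beta^2zt$, and then that

$$XS_\pm=\mp i\beta L\,S_\pm,\qquad S_+S_-=\Sigma:=\gamma^2+\beta^2z(a_0H-b_0)-\beta^2q_0z^2. \tag{10}$$

**Lemma 7.** *If $f\in\mathcal R$ and $Xf=\mp iN\beta Lf$ for an integer $N\ge1$, then $f\in\mathbb C[H,L]\,S_\pm^N$.*

*Proof.* By Lemma 5(i), $fS_\mp^N\in\mathbb C[H,L]$. Multiplying by $S_\pm^N$ and cancelling common factors gives $h_2f=h_1S_\pm^N$ with coprime $h_1,h_2\in\mathbb C[E,L]$.

Suppose $h_2$ is not constant. Then $h_2=0\ne h_1$ at infinitely many points $(E,L)\in\mathbb C^2$. At each such point, $S_\pm$ vanishes for all $x$ and for both roots $p$ of $p^2=\Pi_x$. Hence $\gamma(E)-\beta^2L^2t(x)=0$ for all $x$, so $L=0$ and $\gamma(E)=0$. At most one point satisfies these equations, a contradiction. ∎

**Proposition 8.** *Let $H$ be any Hamiltonian (2) with $V$ nonconstant. Suppose that $0\neq f\in\mathcal R$ and $Xf=-ikLf$ with $k\in\mathbb Z\setminus\{0\}$. Then $H$ is a Bertrand system of some type $n/m$. With $\beta=n/m$, there is an integer $j\ge1$ such that*

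$$k=\pm jn,\qquad f\in\mathbb C[H,L]\,S_\pm^{jm}.$$

*Proof.* The function $e^{iky}f$ is an integral. Lemma 5 and Proposition 6 give DP form with $\tau=(k/N)^2$. Write $|k|/N=n/m$ in lowest terms, so that $|k|=jn$ and $N=jm$. Now apply Lemma 7. ∎

Now let $d=2$. Each Fourier mode in $y$ of an integral $F$ is an integral of degree at most $\deg F$. If $H$ is not a Bertrand system, Proposition 8 and Lemma 5(i) give $F\in\mathcal A_0$.

If $H$ is a Bertrand system, then by (10)

$$Z_\pm=e^{\pm iny}S_\pm^m$$

are integrals of degree $2m$. They depend on $y$, so they are independent of $H$ and $L$. Every Fourier mode of $F$ lies in some $\mathbb C[H,L]Z_\pm^j$, and vanishes unless $2mj\le\deg F$. Hence

$$\mathcal A\otimes\mathbb C=\mathbb C[H,L,Z_+,Z_-]. \tag{11}$$

This proves (a), (b) and (c), with $T$ the symmetric tensor defined by the form $T(e)=\operatorname{Re}\big((e_1-ie_2)^nZ_+\big)$, $e\in\mathbb R^2$.

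An equivariant tensor of rank $k$ has only Fourier frequencies of absolute value at most $k$. All frequencies in (11) are multiples of $n$. This proves (d). ∎

## 5. Proof of Theorem 1 for $d\ge3$

Now $X=p\,\partial_x+\frac12(Ha'-b')\partial_p+\Gamma$, where

$$\Gamma=\tfrac12\{\cdot,z\}=\sum_{i<j}L_{ij}\{\cdot,L_{ij}\},\qquad \Gamma\omega=\xi,\qquad \Gamma\xi=-z\omega .$$

The field $\Gamma$ annihilates $\mathcal A_0$. For $e\in\mathbb C^d$ write $\omega_e=e\cdot\omega$ and $\xi_e=e\cdot\xi$, using the bilinear product. Let $L$ be a square root of $z$, and put

$$v_\pm=\xi_e\pm iL\omega_e,\qquad \rho=v_+v_-=\xi_e^2+z\omega_e^2=\sum_j\Big(\sum_ie_iL_{ij}\Big)^2 .$$

Then $Xv_\pm=\Gamma v_\pm=\pm iLv_\pm$, and $\rho\in\mathcal A_0\otimes\mathbb C$.

### 5.1. The tensor

Let $H$ be a Bertrand system and $\beta=n/m$. Define $P$ and $R$ by

$$S_\pm^mv_\pm^n=P\pm iLR. \tag{12}$$

They are polynomials in $t,Y,\gamma,z,\omega_e,\xi_e$ with real coefficients. By (10) they are integrals. Modulo $z$,

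$$P\equiv\gamma^m\xi_e^n,\qquad R\equiv n\gamma^{m-1}\xi_e^{n-1}(\gamma\omega_e-Y\xi_e). \tag{13}$$

Define

$$(T,T^*)=\begin{cases}(R,\ P),& n\text{ odd},\\[1mm] \big((P-\gamma^m\rho^{n/2})/z,\ R\big),& n\text{ even}.\end{cases}$$

The division by $z$ is exact by (13). So $T=T(e)$ is a polynomial integral of degree at most $2m+\delta$, where $\delta=n-1$ for odd $n$ and $\delta=n-2$ for even $n$.

As a homogeneous form of degree $n$ in $e$, $T(e)$ defines a real, $O(d)$-equivariant, symmetric tensor of rank $n$. For the Euclidean Kepler problem it is a multiple of the Runge–Lenz vector.

Let $\mathcal B$ be the complex algebra generated by $\mathcal A_0$ and the components of $T$. It is $O(d)$-invariant, hence also $\Gamma$-invariant. From (12) we get $\Gamma P=-nzR$ and $\Gamma R=nP$. Thus

$$\Gamma T=\pm nT^*, \tag{14}$$

and so $T^*\in\mathcal B$.

### 5.2. Integrals in a polynomial subring

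Fix $e=(1,i,0,\dots,0)$. The functions $z,\omega_e,\xi_e$ are algebraically independent on $T^*S^{d-1}$. Indeed, for fixed $\omega$ and $z>0$, the function $\xi_e$ takes infinitely many values because $d\ge3$. So

$$\mathcal S=C^\infty(I,\mathbb C)[p,z,\omega_e,\xi_e]$$

is a polynomial ring, on which $X$ and $\Gamma$ act. Put $\mathcal C_0=\mathbb C[H,z,\rho]$. For a Bertrand system also put $\mathcal C=\mathcal C_0[T,T^*]$. This is a subring of $\mathcal B$ containing $P$ and $R$.

**Lemma 9.** $\mathcal C_0\cap z\mathcal S=z\mathcal C_0$ *and* $\mathcal C\cap z\mathcal S=z\mathcal C$.

*Proof.* Fix $x$ and set $z=0$. Then $H=(p^2+b)/a$ and $\rho=\xi_e^2$ are algebraically independent. This proves the first assertion.

For the second, (12) gives $P^2+zR^2=\Sigma^m\rho^n$. Thus

$$T^{*2}=\begin{cases}\Sigma^m\rho^n-zT^2,& n\text{ odd},\\[1mm] \rho^n\,\dfrac{\Sigma^m-\gamma^{2m}}{z}-zT^2-2\gamma^m\rho^{n/2}T,& n\text{ even}.\end{cases}$$

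The quotient is a polynomial in $H,z$ by (10). So every element of $\mathcal C$ has the form $f(H,z,\rho,T)+T^*h(H,z,\rho,T)$ with polynomials $f,h$.

Suppose such an element vanishes at $z=0$. Under $(p,\xi_e)\mapsto(-p,-\xi_e)$, the elements $H,\rho,T$ are even and $T^*$ is odd. So both summands vanish at $z=0$.

At $z=0$ we have $T^*\neq0$ by (13), and $\Gamma=\xi_e\,\partial/\partial\omega_e$. By (14), $T|_{z=0}$ therefore depends on $\omega_e$. Hence $H,\rho,T$ are algebraically independent at $z=0$. It follows that $z$ divides both $f$ and $h$. ∎

**Lemma 10.** *Let $G\in\mathcal S$ and $XG=0$. If $H$ is a Bertrand system, then $G\in\mathcal C$. If $H$ is not a Bertrand system, or if $\Gamma G=0$, then $G\in\mathcal C_0$.*

*Proof.* Both $X$ and $\Gamma$ preserve the degree in $(\omega_e,\xi_e)$. So we may assume that $G$ is homogeneous of degree $k$ in these variables. In $\mathcal S[L]=\mathcal S\oplus L\mathcal S$ there is a unique expansion

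$$L^kG=\sum_{j=0}^kG_j\,v_+^jv_-^{k-j},\qquad G_j\in\mathcal R .$$

The equation $XG=0$ says that $XG_j=-i(2j-k)LG_j$ for each $j$.

Suppose $H$ is a Bertrand system. By Proposition 8 and Lemma 5(i), each summand is a product of an element of $\mathbb C[H,L]$, a power of $\rho$ and a power of $S_\pm^mv_\pm^n$. Hence $L^kG\in\mathcal C+L\mathcal C$. Multiplying by $L^k$ and taking the part even in $L$ gives $z^kG\in\mathcal C$. Lemma 9 then gives $G\in\mathcal C$.

If $H$ is not a Bertrand system, or if $\Gamma G=0$, only a term with $2j=k$ can occur. The same argument then applies with $\mathcal C_0$. ∎

### 5.3. All integrals

We use the classical theory of harmonic polynomials in two vector variables, due to Kashiwara and Vergne [7]. Let $e'=(0,0,1)$ if $d=3$, and $e'=(0,0,1,i,0,\dots,0)$ if $d\ge4$. Put $\Lambda=\omega_e\xi_{e'}-\omega_{e'}\xi_e$. The facts we need are these.

* The ring $\mathbb C[\omega,\xi]$ of polynomials on $\mathbb C^d\oplus\mathbb C^d$ is spanned by products of polynomials in $\omega\cdot\omega$, $\omega\cdot\xi$, $\xi\cdot\xi$ with jointly harmonic polynomials.
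* As an $O(d)\times GL_2$-module, the jointly harmonic polynomials are $\bigoplus_\lambda \mathcal E_\lambda\otimes \mathcal F_\lambda$. The sum runs over $\lambda=(k+l,l)$ with $k,l\ge0$, and with $l\le1$ if $d=3$.
* The $\mathcal E_\lambda$ are pairwise inequivalent irreducible $O(d)$-modules, and $\mathcal F_\lambda$ is the irreducible $GL_2$-module of highest weight $\lambda$.

The polynomial $\Lambda^l\omega_e^k$ is jointly harmonic and is a $GL_2$-highest vector of weight $\lambda$. Its $GL_2$-span is therefore $v_\lambda\otimes\mathcal F_\lambda$ for some nonzero $v_\lambda\in\mathcal E_\lambda$. This span consists of $\Lambda^l$ times the forms of degree $k$ in $(\omega_e,\xi_e)$.

Let $\mathcal P$ be the space of smooth, fibrewise polynomial functions on $T^*S^{d-1}$ whose $O(d)$-orbit spans a finite-dimensional space. Every element of $\mathcal P$ is the restriction of a polynomial in $(\omega,\xi)$. Indeed, the Cartesian components of its coefficient tensors are $O(d)$-finite functions on the sphere, hence polynomials.

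By complete reducibility and Schur's lemma, every irreducible submodule of $\mathcal P$ is isomorphic to some $\mathcal E_\lambda$, and

$$\text{every equivariant map }\mathcal E_\lambda\to\mathcal P\text{ sends }v_\lambda\text{ into }\Lambda^l\,\mathbb C[z,\omega_e,\xi_e]. \tag{15}$$

The integrals of bounded degree form a finite-dimensional $O(d)$-module. So $\mathcal A\otimes\mathbb C$ is a sum of irreducible modules. Let $\mathcal E$ be one of them.

Taking the coefficient of $p^j$ at a fixed $x$ is an equivariant map $\mathcal E\to\mathcal P$. These maps are not all zero, so $\mathcal E\cong\mathcal E_\lambda$ for some $\lambda$. Their values have bounded degree in $\xi$, so by Frobenius reciprocity the maps lie in a finite-dimensional space. They also depend smoothly on $x$. By (15), the vector $v_\lambda\in\mathcal E$ therefore equals $\Lambda^lG$ with $G\in\mathcal S$.

The function $\Lambda$ is a linear combination of the $L_{ij}$ and is nonzero on a dense set. Hence $XG=0$. By Lemma 10, $v_\lambda$ lies in $\mathcal B$ if $H$ is a Bertrand system, and in $\mathcal A_0\otimes\mathbb C$ otherwise. Both algebras are $O(d)$-invariant, so the same holds for all of $\mathcal E$. This proves (b) and the "only if" part of (a).

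The same argument, applied to the submodule annihilated by $\Gamma$, gives

$$\mathcal A_0=\{F\in\mathcal A:\Gamma F=0\}. \tag{16}$$

For a Bertrand system, $\Gamma T\neq0$ on an open dense set by (13) and (14). The algebra $\mathcal A_0$ contains $2d-2$ independent functions, all annihilated by $\Gamma$. So a component of $T$ supplies one more. This completes (a).

### 5.4. Least degree and least rank

For an orthonormal pair $f_1,f_2\in\mathbb R^d$, consider the invariant submanifold

$$\omega=f_1\cos y+f_2\sin y,\qquad \xi=L\,d\omega/dy,\qquad L\in\mathbb R .$$

These submanifolds cover $T^*M$. On each of them the system is the planar one, $\Gamma=L\partial_y$, and the $L_{ij}$ are constant multiples of $L$. Also $v_\pm=c_\pm Le^{\pm iy}$ for constants $c_\pm$, so $S_\pm^mv_\pm^n=c_\pm^nL^nZ_\pm$.

By the definition of $T$ and part (b), every $F\in\mathcal A$ therefore restricts to an element of

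$$\mathbb C[H,\ L,\ L^\delta Z_+,\ L^\delta Z_-].$$

Let $F\notin\mathcal A_0$. By (16), one of these restrictions has a nonzero Fourier mode of nonzero frequency. That mode is divisible by $L^\delta Z_+$ or by $L^\delta Z_-$, so $\deg F\ge\delta+2m$. The tensor $T$ attains this bound, which proves (c).

The frequency of that mode is a nonzero multiple of $n$. The components of an equivariant tensor of rank $k$ have frequencies of absolute value at most $k$. This proves (d). ∎

## 6. Proof of Corollary 2

(i) By Theorem 1 we may assume that $H$ is a Bertrand system. Place the centre at $x=-\infty$. Smoothness of $g$ gives $a\sim ce^{2x}$ with $c>0$.

Since $t''=\beta^2t$, we have $t=c_1e^{\beta x}+c_2e^{-\beta x}$. The condition $a=(a_0+a_1t)/t'^2\to0$ forces $c_2\ne0$. So $a$ is asymptotic to a multiple of $e^{\beta x}$ if $a_1\neq0$, and of $e^{2\beta x}$ if $a_1=0$. Hence $\beta\in\{1,2\}$ and $\deg T=2$.

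(ii) The geodesic Hamiltonian is $(p^2+z)/a-\frac12Vp_0^2$. Setting $p_0=1$ identifies the time-independent Killing tensors of rank $N$ with the polynomial integrals of degree at most $N$ for the potential $-V/2$. Rescaling $V$ changes neither the existence of a DP form nor its constant.

Elements of $\mathcal A_0$ give tensors functionally dependent on the metric, $p_0$ and the $L_{ij}$. By (16), all other integrals fail to commute with $z$, so they give independent tensors. Now apply Theorem 1.

(iii) Let $E$ be exceptional. Restrict $F$ to a suitable planar subsystem, take a Fourier mode of frequency $k\neq0$ that does not vanish on $\{H=E\}$, and reduce modulo $H-E$. The proof of Lemma 5(ii) gives a nonzero solution $B=\sum_{j=0}^NB_j(x)z^j$ of (7), for this number $E$ and with $\nu=k^2$.

If uncountably many energies are exceptional, one pair $(k,N)$ occurs for infinitely many $E$. With $u=Ea-b$ and $B_{-1}=B_{N+1}=0$, equation (7) reads

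$$B_{j-1}''-\nu B_{j-1}=\big(uB_j'+\tfrac12u'B_j\big)',\qquad 0\le j\le N+1.$$

The equations with $j\ge1$ determine $B_N,\dots,B_0$ from their initial data at a fixed point. The dependence is linear in these data, which lie in $\mathbb C^{2N+2}$, and polynomial in $E$.

The equation with $j=0$, imposed at every $x$, is a system of linear conditions on the data with coefficients in $\mathbb C[E]$. All its minors of order $2N+2$ vanish for infinitely many $E$, hence identically. So it has a nonzero solution in $\mathbb C[E]^{2N+2}$. This gives a nonzero solution of (7) polynomial in $(E,z)$. By Proposition 6(ii), $H$ is a Bertrand system. ∎

## 7. Proof of Theorem 3

Following Matveev and Shevchishin [10], we let $\partial_y$ act on the finite-dimensional spaces of integrals of bounded degree. By Lemma 5(i), its kernel consists of polynomials in $H$ and $L$.

**A nonzero eigenvalue.** Suppose that $\partial_y$ has an eigenvalue $\kappa\neq0$. Lemma 5 and Proposition 6 give case (I), with $\kappa=\pm iN\beta$.

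Conversely, in case (I) the functions $e^{\pm i\beta y}S_\pm$ are quadratic integrals. By Lemma 7, every eigenvector of $\partial_y$ is a power of one of them times an element of $\mathbb C[H,L]$.

There is no nontrivial Jordan block with eigenvalue $0$, by Lemma 5(ii) and Proposition 6(i). There is none with eigenvalue $\pm iN\beta$ either, because multiplication by $(e^{\mp i\beta y}S_\mp)^N$ would produce one with eigenvalue $0$. So $H$, $L$ and $e^{\pm i\beta y}S_\pm$ generate all polynomial integrals.

**No nonzero eigenvalue.** Suppose there is an additional integral but no nonzero eigenvalue. Differentiating repeatedly in $y$ gives an integral $y\,h(H,L)+f$ of no larger degree, with $h\neq0$ and $f\in\mathcal R$. By Lemma 5 there is a solution $B$ of $\mathcal DB=A(E,z)\neq0$, and by Proposition 6(i), $\tau\equiv0$.

Hence $\operatorname{span}(a,b)=\operatorname{span}(1,w)$ with $w'\ne0$. We can write

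$$\Pi=\epsilon w-\lambda,\qquad \epsilon=\epsilon(E)\not\equiv0,\qquad \lambda=z-\epsilon_0(E),$$

with $\epsilon$ and $\epsilon_0$ affine in $E$. Fix a generic $E$, put $s=\lambda/\epsilon$ and $r=\epsilon B/A$, and use $w$ as the coordinate. Then

$$\mathcal M_sr=\frac{dx}{dw},\qquad\text{where }\ \mathcal M_s=(w-s)\,\partial_w+\tfrac12 . \tag{17}$$

The function $r$ is rational in $s$, with a denominator independent of $w$. Expand it as

$$r=\sum_{l\geq 0}r_l(w)s^l+\sum_j\sum_{k=1}^{K_j}r_{jk}(w)(s-s_j)^{-k},\qquad r_{jK_j}\not\equiv0 .$$

With absent coefficients taken as zero, (17) is equivalent to

$$\partial_wr_{l-1}=\mathcal M_0r_l\quad(l\ge1),\qquad \mathcal M_{s_j}r_{jk}=\partial_wr_{j,k+1},\qquad \frac{dx}{dw}=\mathcal M_0r_0-\sum_j\partial_wr_{j1}. \tag{18}$$

By descending induction, the $r_l$ are polynomials. Next, $(w-s_j)r_{jK_j}^2$ is a nonzero constant, so $s_j\notin w(I)$. Since

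$$\mathcal M_{s_j}(w-s_j)^{-l-1/2}=-l\,(w-s_j)^{-l-1/2},$$

descending induction on $k$ shows that each $r_{jk}$ is a finite combination of the functions $(w-s_j)^{-l-1/2}$ with $l\ge0$. The last equation in (18) now gives (3).

**Sufficiency of (II).** Equation (17) is linear in the pair $(x,r)$. It has a solution rational in $s$ for each term of (3):

* If $dx/dw=\sum_jf_j(s)(w-s)^j$ is a polynomial in $w$, take $r=\sum_jf_j(s)(w-s)^j/(j+\frac12)$.
* If $x=(w-s_0)^{-1/2}$, take $r=(w-s_0)^{-1/2}/(s_0-s)$.
* For the remaining terms, differentiate the last pair with respect to $s_0$.

By (6), $X$ annihilates $y-Lp\,r(w,\lambda/\epsilon)/\epsilon$. Its denominator is a polynomial in $H$ and $L$. Clearing it gives a polynomial integral that depends on $y$, and so does its real or imaginary part.

**The case $x=w^k$.** Here $r$ is a homogeneous polynomial of degree $k-1$ in $(w,s)$. By (18) its leading coefficient in $s$ is constant, so it has degree exactly $k-1$ in $s$. The integral

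$$\epsilon^ky-Lp\,r(\epsilon w,\lambda)$$

has degree at most $2k$.

For the lower bound, note that $\tau\equiv0$, so $\partial_y$ has no nonzero eigenvalue. It is therefore enough to consider an integral $yh+f_0+pf_1$ with $h\ne0$. Then $\mathcal Df_1=-Lh$, and injectivity of $\mathcal D$ gives

$$\epsilon^kf_1=-Lh\,r(\epsilon w,\lambda).$$

So $f_1$, as a polynomial in $(E,L)$, has degree at least $2k-1$ in $L$. At each $x$, the leading forms of the monomials $H^iL^j$ and $pH^iL^j$ are linearly independent. Hence the integral has degree at least $2k$. ∎
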